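\documentclass{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{ex}[thm]{Example}
\newtheorem{qu}[thm]{Question}

\newcommand{\K}{\mathcal{K}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bF}{\mathbf{F}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\RP}{\mathbb{R}P}
\newcommand{\CP}{\mathbb{C}P}
\newcommand{\supp}{\operatorname{supp}}

\title{The Shape of Free Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
For a space $X$ let $F(X)$ and $A(X)$ be its free, and free Abelian, topological groups. We classify both, up to topological isomorphism, over all locally compact separable polyhedra. A complete set of invariants for $F(X)$ is the dimension of $X$, its dimension at infinity, and the homotopy type of its suspension. For $A(X)$ the last is replaced by homology. A similar classification holds for compact metrizable ANRs containing a Hilbert cube.

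It follows that $A$-equivalence does not imply $M$-equivalence. For polyhedra the implication first fails in dimension three. Every non-compact Tukey type of compact covers of a separable metrizable space is shared by $\mathfrak{c}$ separable metrizable spaces which have the same free Abelian topological group and pairwise non-isomorphic free topological groups.

\smallskip
Keywords: free topological group, $M$-equivalence, $A$-equivalence, polyhedron, simplicial group, compact covers.

MSC Classification: 22A05, 54H11, 54F45, 55P15, 55P40, 55U10.
\end{abstract}

\section{Introduction}

This paper determines exactly what the free topological group of a polyhedron remembers about the polyhedron. Spaces are non-empty and Tychonoff, and topological groups are Hausdorff. Two spaces $X$ and $Y$ are \emph{$M$-equivalent} if their free topological groups, $F(X)$ and $F(Y)$, are topologically isomorphic. They are \emph{$A$-equivalent} if their free Abelian topological groups, $A(X)$ and $A(Y)$, are.

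Graev \cite{Gr} discovered that $M$-equivalent spaces need not be homeomorphic. Many invariants have been found since, see \cite[Chapter~7]{AT}. Recently Feng and Gartside \cite{FG} added the relative Tukey type of the compact covers of a space, and used it to distinguish $2^{\mathfrak c}$ free groups over separable metrizable spaces. Their invariant is the same for $F$ as for $A$, and on locally compact separable metrizable spaces it records only compactness. Two questions arise: (1) which invariants are \emph{complete}? and (2) does $F(X)$ remember more than $A(X)$? Abelianizing shows that $M$-equivalence implies $A$-equivalence. Whether the converse holds is an old question in the subject, to which we know no earlier answer.

By a \emph{polyhedron} we mean the space of a countable, locally finite simplicial complex. It may be non-compact, disconnected or infinite dimensional. Its \emph{dimension at infinity} is
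\[ \dim_\infty X=\min\{\dim (X\setminus C) : C\subseteq X \text{ compact}\}. \]
This is $-1$ when $X$ is compact, and is otherwise the supremum of those $k$ for which $X$ has infinitely many $k$-simplices. Write $SX$ for the suspension of $X$, and $\simeq$ for homotopy equivalence. Homology is integral unless stated otherwise.

Our main result, Theorem~\ref{th:main}, says that for polyhedra $X$ and $Y$:
\begin{itemize}
\item[(1)] $X$ and $Y$ are $M$-equivalent if and only if $\dim X=\dim Y$, $\dim_\infty X=\dim_\infty Y$ and $SX\simeq SY$; and
\item[(2)] $X$ and $Y$ are $A$-equivalent if and only if $\dim X=\dim Y$, $\dim_\infty X=\dim_\infty Y$ and $H_*(X)\cong H_*(Y)$.
\end{itemize}
The substance lies in the `if' parts, where a homotopy equivalence is turned into an isomorphism of topological groups. Theorem~\ref{th:anr} gives the analogue for compact metrizable ANRs which contain a Hilbert cube.

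We begin in Section~2 with the tools. The point is that the free group of a polyhedron absorbs the free groups of balls, and that it is the realization of a free simplicial group. In Section~3 we show that weakly equivalent free simplicial groups become isomorphic on adding balls, with sharp control of the number and dimension of the balls used. The classification follows.

Section~4 contains applications. The spaces $\RP^3$ and $\RP^2\vee S^3$ are $A$-equivalent and not $M$-equivalent, and there is no such pair of polyhedra of lower dimension. Every homology sphere is $M$-equivalent to a sphere. Finally we return to compact covers, and show that their Tukey type and $A(X)$ together are as far from determining $F(X)$ as cardinality allows.

The closest earlier classifications known to us are Graev's results on compact graphs and countable compacta \cite{Gr}, and Pavlovski\u{\i}'s theorem \cite{Pa} that, in positive dimension, dimension alone classifies the function spaces $C_p(X)$ of compact polyhedra up to linear homeomorphism. Splitting a free group along a retract is due to Graev and Okunev \cite{Gr,Ok}. The homotopy theory of free groups comes from Dold and Thom \cite{DT}, Kan \cite{Kan1} and Milnor \cite{Mi2}; see also Hardy \cite{Ha} for cell structures on $F(X)$. Our cell trading adapts J.~H.~C.~Whitehead's \cite{Wh}, and for groups of finite type it is close to Kan's work on minimal free simplicial groups \cite{Kan2}.

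\section{Core Results on Free Topological Groups}

For a space $X$ and topological group $G$ let $C(X,G)$ be the set of continuous maps from $X$ to $G$. For a pointed space $Z$ let $C_*(Z,G)$ consist of the maps taking the base point to $1$. We regard these as set-valued functors of $G$, written $C(X)$ and $C_*(Z)$, and $\cong$ between functors means natural bijection. The map $f\mapsto f(z)^{-1}f$ shows that $C_*(Z)$ does not depend on the choice of base point $z$.

The group $F(X)$ represents $C(X)$. So by Yoneda's lemma, $X$ and $Y$ are $M$-equivalent if and only if $C(X)\cong C(Y)$. They are $A$-equivalent if and only if the same holds after restricting to Abelian $G$. Note that the bijections need not respect pointwise multiplication.

If $Z$ is compact then $C(Z,G)$ and $C_*(Z,G)$ are topological groups in the compact-open topology. Call $f$ in $C(X,G)$ \emph{essential} if it is not homotopic to the constant map $1$.

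\begin{lem}\label{l:htpy}
A natural bijection $C(X)\cong C(Y)$ preserves homotopy and essentiality.
\end{lem}
\begin{proof}
A homotopy is a map into the group $C(I,G)$, where $I=[0,1]$, and evaluation at either end is a continuous homomorphism to $G$. The constant map $1$ is the only map factoring through the trivial group. Now apply naturality.
\end{proof}

\subsection{Splitting and Absorbing}

\begin{lem}\label{l:retract}
If $Z$ is a retract of $X$ then $C(X)\cong C(Z)\times C_*(X/Z)$. For a base point in $Z$, also $C_*(X)\cong C_*(Z)\times C_*(X/Z)$.
\end{lem}
\begin{proof}
Let $r$ be a retraction, and send $f$ to the pair $(f|Z,\ (f\circ r)^{-1}f)$. The second entry is $1$ on $Z$. The inverse sends $(g,h)$ to $(g\circ r)h$.
\end{proof}

For a family $\B$ of pointed closed balls set $C_*(\B)=\prod_{B\in\B}C_*(B)$. Call $\B$ \emph{$(n,m)$-admissible} if it is countable, its members have finite dimension between $1$ and $n$, and all but finitely many have dimension at most $m$.

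Fix a triangulated polyhedron $X$, with $n=\dim X$ and $m=\dim_\infty X$. Let $c(X)\le\omega$ be the number of its components. Choose a maximal tree in each component, and let $T$ be their union. Write $X^\circ$ for $X/T$. This is a countable CW complex with one vertex, no cells of dimension above $n$, and only finitely many above $m$. Let $\E_X$ be the family of edges of $T$. It is $(n,m)$-admissible.

\begin{lem}\label{l:split} \

\noindent (1) $C(X,G)\cong G^{c(X)}\times C_*(\E_X,G)\times C_*(X^\circ,G)$, naturally in $G$.

\noindent (2) For polyhedra $X$ and $Y$ the following are equivalent: (a) $SX\simeq SY$, (b) $\Sigma(X_+)\simeq\Sigma(Y_+)$, and (c) $c(X)=c(Y)$ and $\Sigma X^\circ\simeq\Sigma Y^\circ$.

\noindent (3) $H_*(X)\cong H_*(Y)$ if and only if $c(X)=c(Y)$ and $\widetilde H_*(X^\circ)\cong\widetilde H_*(Y^\circ)$.
\end{lem}
Here $\Sigma$ is reduced suspension, and $X_+$ is $X$ with an isolated base point added.
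\begin{proof}
Each tree is a contractible subcomplex, so $T$ is a retract of $X$. Pick a root in each tree, and parametrize every edge $e$ away from the root. A map $f:T\to G$ is freely determined by its values at the roots and the pointed maps $f(e(0))^{-1}(f\circ e)$. Now (1) follows from Lemma~\ref{l:retract}.

As $T$ is a retract, the cofibre sequence $T\to X\to X^\circ$ splits in homology and after suspension. This gives (3). It also shows that $SX$ and $\Sigma(X_+)$ are equivalent to the wedge of $\Sigma X^\circ$ with, respectively, $c(X)-1$ and $c(X)$ circles. So (c) implies (a) and (b).

For the converses note that $\Sigma X^\circ$ is simply connected. Suppose $W\vee R\simeq W'\vee R'$, where $W,W'$ are simply connected complexes and $R,R'$ are wedges of circles. Comparing fundamental groups, $R$ and $R'$ have equally many circles. Every automorphism of $\pi_1(R')$ is induced by a self-equivalence of $R'$. So we may suppose the equivalence matches the two sets of circles, up to homotopy. Filling in the circles with discs gives $W\simeq W'$.
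\end{proof}

\begin{lem}\label{l:absorb}
If $\B$ is $(\dim X,\dim_\infty X)$-admissible then $C(X)\cong C(X)\times C_*(\B)$.
\end{lem}
\begin{proof}
Suppose first that the balls $B_i$ of $\B$ can be placed as convex sets in the interiors of distinct maximal simplices $\sigma_i$. Let $b_i$ be the base point of $B_i$. As $B_i$ is an absolute retract there is a retraction $\rho_i:X\to B_i$ which is constantly $b_i$ off the interior of $\sigma_i$.

Given $f$ in $C(X,G)$ put $g_i=f(b_i)^{-1}(f|B_i)$ and $f'=f\cdot\prod_i(g_i\circ\rho_i)^{-1}$. The product is locally finite, and at each point at most one factor differs from $1$. The map $f'$ is constant on every $B_i$. Conversely, any such $f'$ and any pointed maps $g_i$ arise from exactly one $f$. So $C(X)\cong C(X')\times C_*(\B)$, where $X'$ is $X$ with each $B_i$ collapsed to a point of its own. Since $B_i$ is cellular in $\sigma_i$, we have $\sigma_i/B_i$ homeomorphic to $\sigma_i$ by a map fixing the boundary \cite{Br}. Hence $X'$ is homeomorphic to $X$.

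If $\dim X=\infty$ there are maximal simplices of unbounded dimension, and the above applies to $\B$. Otherwise it applies to each single ball of $\B$. When $m=\dim_\infty X\ge1$ there are, by local finiteness, infinitely many maximal simplices of dimension at least $m$, so it also applies to the family of all balls in $\B$ of dimension at most $m$. Finitely many applications complete the proof.
\end{proof}

\subsection{Simplicial Models}

For a pointed simplicial set $K$ let $\bF K$ be Milnor's simplicial group. In degree $q$ it is the free group on the non-base $q$-simplices of $K$. Let $\bA K$ be its Abelianization. We use the following standard facts, for which see \cite{GJ} and the original papers \cite{Kan1,Mi2,Qu}.
\begin{itemize}
\item[(S1)] Simplicial groups form a model category, and so do simplicial Abelian groups. The weak equivalences are the homomorphisms inducing isomorphisms of homotopy groups, and every surjection is a fibration. The functors $\bF$, $\bA$ and Abelianization preserve cofibrations and trivial cofibrations.
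\item[(S2)] $\bF K$ and $\bF L$ are weakly equivalent if and only if $\Sigma|K|\simeq\Sigma|L|$.
\item[(S3)] $\bA K$ and $\bA L$ are weakly equivalent if and only if $\widetilde H_*(K)\cong\widetilde H_*(L)$.
\item[(S4)] The realization of a countable simplicial group $\Gamma$ is a topological group \cite{Mi1}, and $\Gamma$ is weakly equivalent to the singular simplicial group of $|\Gamma|$.
\end{itemize}
By (S1), weakly equivalent cofibrant simplicial groups are related by a single weak equivalence, and this remains a weak equivalence after Abelianization.

\begin{lem}\label{l:realize}
Let $K$ be a countable pointed simplicial set. Then $|\bF K|$ represents $C_*(|K|)$, and $|\bA K|$ represents its restriction to Abelian groups. In particular $F(|K|)=|\bF(K_+)|$ and $A(|K|)=|\bA(K_+)|$.
\end{lem}
\begin{proof}
Take $f$ in $C_*(|K|,G)$. For $w=x_1^{\epsilon_1}\cdots x_r^{\epsilon_r}$ in $(\bF K)_q$ and $t$ in $\Delta^q$ define $\theta(w,t)=\prod_i f(|x_i,t|)^{\epsilon_i}$. This is a homomorphism in $w$, continuous in $t$, and compatible with the simplicial operators. So it gives a continuous map $|\bF K|\to G$ extending $f$. Any two points of $|\bF K|$ have the form $|w,t|$ and $|w',t|$, with the same $t$, and their product is $|ww',t|$. Hence the extension is a homomorphism. It is unique, as $|K|$ generates $|\bF K|$. The Abelian case is identical.
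\end{proof}

\subsection{Dimension}

That dimension is an invariant is well known \cite{Gr,Pa}. The usual argument with supports also handles dimension at infinity.

\begin{lem}\label{l:dim}
If polyhedra $X$ and $Y$ are $A$-equivalent then $\dim X=\dim Y$ and $\dim_\infty X=\dim_\infty Y$.
\end{lem}
\begin{proof}
For $w$ in $A(X)$ let $\supp w$ be the set of points with non-zero coefficient in $w$. Take non-zero integers $a_1,\dots,a_r$ and disjoint compact sets $D_1,\dots,D_r$ which are closures of members of a fixed countable base. The set
\[ E=\{(\textstyle\sum_i a_ix_i,\ x_1) : x_i\in D_i \text{ for all } i\}\subseteq A(X)\times X \]
is compact, and projects injectively to $A(X)$. These countably many sets have union $\{(w,x):x\in\supp w\}$. Define sets $E'$ in the same way for $Y$.

Let $h:A(X)\to A(Y)$ be a topological isomorphism, and put
\[ R=\{(x,y) : y\in\supp h(x) \text{ and } x\in\supp h^{-1}(y)\}. \]
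Then $R$ is the union of the countably many compact sets
\[ \{(x,y):(h(x),y)\in E' \text{ and } (h^{-1}(y),x)\in E\}, \]
each of which projects injectively to both $X$ and $Y$. Further, $R$ projects onto $Y$. Indeed if $h^{-1}(y)=\sum a_ix_i$ then $y=\sum a_ih(x_i)$, so $y\in\supp h(x_i)$ for some $i$.

Take any compact $C\subseteq X$. By Lemma~\ref{l:realize}, $A(Y)$ is a CW complex, and $h(C)$ lies in a finite subcomplex. So some compact $C'\subseteq Y$ contains $\supp h(x)$ for all $x\in C$. If $(x,y)\in R$ and $y\notin C'$ then $x\notin C$. Thus $Y\setminus C'$ is a countable union of relatively closed sets, each of which embeds in $X\setminus C$. By the countable sum theorem, $\dim(Y\setminus C')\le\dim(X\setminus C)$. Hence $\dim_\infty Y\le\dim_\infty X$, and taking $C=C'=\emptyset$ gives $\dim Y\le\dim X$. Symmetry finishes the proof.
\end{proof}

\section{Free Groups of Polyhedra}

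We prove a stable isomorphism theorem for simplicial groups in Section~\ref{ss:cell}, and deduce the classification in Section~\ref{ss:class}. Everything in Section~\ref{ss:cell} holds, with the same proofs, for simplicial Abelian groups, on replacing $\bF$ by $\bA$ and free products by direct sums.

\subsection{Cell Groups}\label{ss:cell}

In this subsection $G$, $H$, $K$ and $L$ are simplicial groups, unless stated otherwise. Recall the Moore complex: $N_kG=\bigcap_{i=1}^k\ker d_i$, with boundary $\partial=d_0$ and cycles $Z_kG$. We have $\pi_kG=Z_kG/\partial N_{k+1}G$.

Let $k\ge1$, and let $D^k$ be $\Delta^k$ with the union of the faces $1,\dots,k$ collapsed to the base point. Its realization is a $k$-ball, and homomorphisms $\bF D^k\to G$ correspond to elements of $N_kG$. Let $a$ be the generator of $\bF D^k$ and $b=\partial a$.

Given $z$ in $Z_{k-1}G$, \emph{attaching a $k$-cell $e$ along $z$} means forming the pushout $G[e;z]$ of $\bF D^k$ and $G$ which identifies $b$ with $z$, and writing $e$ for $a$. So to extend a homomorphism $\phi$ from $G$ to $G[e;z]$ is just to choose an element of $N_k$ with boundary $\phi(z)$. The inclusion of $G$ in $G[e;z]$ is a cofibration. It changes nothing below degree $k$, and in degree $k$ it adds the free generator $e$. From the universal property we see that cells can be rechosen in two ways.
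\begin{itemize}
\item[(R1)] For $u$ in $N_kG$, the cell $e$ may be replaced by $ue$ or by $eu$.
\item[(R2)] A family of $k$-cells may be replaced by any other basis of the free group they generate.
\end{itemize}
In each case the new cells are attached along their boundaries.

A \emph{cell group} is obtained from the trivial group by attaching countably many cells, in order of dimension. Write $G^{(k)}$ for its $k$-skeleton. This agrees with $G$ in degrees at most $k$.

If $K$ is a countable simplicial set with one vertex then $\bF K$ is a cell group, with one cell for each non-degenerate simplex $\sigma$ of dimension $k\ge1$. Indeed simplicial groups are Kan complexes, so there is a $y$ in $\bF(K^{(k-1)})$ with $d_iy=d_i\sigma$ for all $i\ge1$, and $\sigma y^{-1}$ serves as the cell.

\emph{Adding a $(k+1)$-ball} to $G$ means forming $G*\bF D^{k+1}$. This adds a $k$-cell $b$, attached along $1$, and a $(k+1)$-cell $a$, attached along $b$. By (S1), however many balls are added, the inclusion of $G$ is a weak equivalence. Hence so is every retraction onto $G$.

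\begin{lem}\label{l:lift}
Let $\phi:H\to G$ be a weak equivalence of cell groups, and $\{e_j:j\in J\}$ some of the $k$-cells of $H$. Let $G^+$ be $G$ with a $(k+1)$-ball $(a_j,b_j)$ added for each $j$ in $J$. Then there is a weak equivalence $\phi^+:H\to G^+$ such that $\phi^+(e_j)=\phi(e_j)b_j$ for $j$ in $J$, and which agrees with $\phi$ on $H^{(k-1)}$ and on the other $k$-cells.
\end{lem}
\begin{proof}
The requirements define $\phi^+$ on $H^{(k)}$. There it lifts $\phi$ through the retraction $G^+\to G$ which kills every $a_j$. This retraction is a trivial fibration, and $H^{(k)}\to H$ is a cofibration. So the lift extends over $H$, and is a weak equivalence.
\end{proof}

The next lemma makes the $k$-skeleta agree at the cost of one ball for each cell.

\begin{lem}\label{l:trade}
Let $\phi:H\to G$ be a weak equivalence of cell groups which is the identity on a common subgroup $L$. Suppose $G^{(k)}$ is $L$ with $k$-cells $e_i$ $(i\in I)$ attached, and $H^{(k)}$ is $L$ with $k$-cells $e'_j$ $(j\in J)$ attached. Add $|J|$ balls of dimension $k+1$ to $G$, and $|I|$ such balls to $H$. Then the enlarged groups have a common $k$-skeleton containing $L$, and there is a weak equivalence between them which is the identity on it.
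\end{lem}
\begin{proof}
Apply Lemma~\ref{l:lift} to all the $e'_j$, to get $\phi^+:H\to G^+$. By (R1), replace the cell $b_j$ of $G^+$ by $\phi(e'_j)b_j$. It is attached to $L$ along $\partial e'_j$, so we may name it $e'_j$. Now the $k$-skeleton of $G^+$ is $L$ with all the $e_i$ and $e'_j$ attached, and $\phi^+$ is the identity on $H^{(k)}$.

Fix $i$. The cycle $\partial e_i$ lies in $L$ and bounds in $G^+$. As $\phi^+$ is injective on $\pi_{k-1}$, we have $\partial e_i=\partial u_i$ for some $u_i$ in $N_kH$. As $\phi^+$ is surjective on $\pi_k$, we can multiply $u_i$ by a cycle so that
\[ e_i=\phi^+(u_i)\,\partial w_i \quad\text{for some } w_i\in N_{k+1}G^+. \]
Form $H^+$ by adding balls $(a_i,b_i)$, and extend $\phi^+$ by sending $a_i$ to $w_i$. The extension is a weak equivalence, because $H\to H^+$ is. By (R1), replace the cell $b_i$ by $u_ib_i$. This is attached along $\partial e_i$ and is mapped to $e_i$, as required.
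\end{proof}

Lemma~\ref{l:trade} is too expensive in the top dimension, where no balls are available, and in the dimension at infinity, where only finitely many are. There we must match up the cells we already have. The key is a form of the relative Hurewicz theorem.

\begin{lem}\label{l:hurewicz}
Let $G$ be a cell group, $K=G^{(k-1)}$, and $x\in N_kG$. If every $k$-cell has exponent sum zero in $x$, then $x=u\,\partial w$ for some $u\in N_kK$ and $w\in N_{k+1}G$.
\end{lem}
\begin{proof}
Each element of $N_kG$ has its boundary in $K$, so it has a class in $\pi_k(|G|,|K|)$. By the Eckmann--Hilton argument this group is Abelian, and its operation is induced by pointwise multiplication. (When $k=1$ the group $K$ is trivial.) Conjugation by an element $g$ of $K_k$ does not change the class. Indeed $|K|$ is path connected, so $g:\Delta^k\to|K|$ is homotopic in $|K|$ to the constant map $1$.

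Now $G_k$ is the free product of $K_k$ and the free group on the $k$-cells $e_i$. So $x$ is an element of $K_k$ times a product of terms $ge_i^{\pm1}g^{-1}$, where $g\in K_k$. These terms are in $N_kG$, so the first factor is in $N_kK$. It follows that the class of $x$ is zero. By the exact sequence of the pair, first $\partial x=\partial u'$ for some $u'$ in $N_kK$, and then the cycle $u'^{-1}x$ is homologous to a cycle of $K$.
\end{proof}

\begin{lem}\label{l:match}
Let $\phi:H\to G$ be a weak equivalence of cell groups which is the identity on a common $(k-1)$-skeleton $K$. Suppose $G$ and $H$ have only finitely many $(k+1)$-cells. Then $\phi$ and the $k$-cells of $G$ can be rechosen so that $\phi$ is the identity on a common subgroup $L\supseteq K$, from which each of $G^{(k)}$ and $H^{(k)}$ is obtained by attaching finitely many $k$-cells. If there are no $(k+1)$-cells then we can have $L=G^{(k)}=H^{(k)}$.
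\end{lem}
\begin{proof}
Let $P$ and $P'$ be the free Abelian groups on the $k$-cells of $G$ and $H$. Taking exponent sums, $\phi$ induces $\psi:P'\to P$. The Moore complex of $G^{\rm ab}/K^{\rm ab}$ is free on the cells of dimension at least $k$. So its $\pi_k$ is $P/B$, where $B$ is generated by the boundaries of the $(k+1)$-cells. Define $B'$ likewise. Since $\phi^{\rm ab}$ is a weak equivalence, the five lemma shows that $\psi$ induces an isomorphism $P'/B'\to P/B$.

As $B'$ is finitely generated we can write $P'=U'\oplus V'$, where $U'$ contains $B'$ and is spanned by finitely many cells, and $V'$ is spanned by the rest, say $e'_j$ for $j\in J$. Let $U\subseteq P$ be the preimage of the image of $U'/B'$ in $P/B$. Then $U$ is finitely generated, $\psi$ is injective on $V'$, and $P=U\oplus\psi(V')$. If there are no $(k+1)$-cells take $U'=0$, so that $U=0$.

The $\psi(e'_j)$, together with a finite basis of $U$, form a basis of $P$. Every automorphism of a free Abelian group of countable rank lifts to the free group on the same basis. (For finite rank this is classical; for infinite rank see \cite{BM}.) So by (R2) we may suppose $G$ has $k$-cells $e_j$, for $j\in J$, with $\psi(e'_j)=e_j$, and just finitely many others, none if $U=0$.

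By Lemma~\ref{l:hurewicz}, $\phi(e'_j)=e_ju_j\,\partial w_j$, where $u_j\in N_kK$. By (R1), rename $e_ju_j$ as $e_j$. Then $\phi(e'_j)=e_j\,\partial w_j$, and so $e_j$ and $e'_j$ are attached along the same cycle of $K$. Identify them, and let $L$ be $K$ with these cells attached.

Finally, take $\phi^+:H\to G^+$ from Lemma~\ref{l:lift}, and compose it with the retraction $G^+\to G$ sending $a_j$ to $w_j^{-1}$. The result is a weak equivalence which fixes $K$ and sends $e'_j$ to $e_j$.
\end{proof}

\begin{prop}\label{pr:stable}
Let $0\le m\le n\le\infty$, with $m=\infty$ if $n=\infty$. Let $G$ and $H$ be weakly equivalent cell groups with no cells of dimension above $n$, and only finitely many of dimension above $m$. Then $G$ and $H$ become isomorphic on adding to each an $(n,m)$-admissible family of balls.
\end{prop}
\begin{proof}
If $n=0$ both groups are trivial. Otherwise fix a weak equivalence $\phi:H\to G$. At stage $k=1,2,\dots$ we start with $\phi$ the identity on a common $(k-1)$-skeleton, and arrange the same for the $k$-skeleton.

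If $k<m$, apply Lemma~\ref{l:trade}. This adds countably many balls of dimension at most $m$.

If $k=m<n$, there are still only finitely many $(m+1)$-cells. Apply Lemma~\ref{l:match}, and then Lemma~\ref{l:trade}. This adds finitely many balls of dimension $m+1\le n$.

If $m<k<n$, there are only finitely many $k$-cells. So Lemma~\ref{l:trade} adds finitely many balls of dimension $k+1\le n$.

If $k=n$, there are no $(n+1)$-cells. Lemma~\ref{l:match} shows that the groups are isomorphic.

When $n=\infty$ we are always in the first case. No stage disturbs the earlier common skeleta, and their union is the whole of each enlarged group.
\end{proof}

\subsection{The Classification}\label{ss:class}

\begin{thm}\label{th:main}
Let $X$ and $Y$ be polyhedra. Then:

(1) $X$ and $Y$ are $M$-equivalent if and only if $\dim X=\dim Y$, $\dim_\infty X=\dim_\infty Y$ and $SX\simeq SY$, and

(2) $X$ and $Y$ are $A$-equivalent if and only if $\dim X=\dim Y$, $\dim_\infty X=\dim_\infty Y$ and $H_*(X)\cong H_*(Y)$.
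\end{thm}
\begin{proof}
Order the vertices, so that $X$, $Y$, $X^\circ$ and $Y^\circ$ are realizations of countable simplicial sets, which we denote by the same letters.

For (1): Suppose $X$ and $Y$ are $M$-equivalent. The dimensions agree by Lemma~\ref{l:dim}. By Lemma~\ref{l:realize} and (S4), $\bF(X_+)$ and $\bF(Y_+)$ are weakly equivalent. So $\Sigma(X_+)\simeq\Sigma(Y_+)$ by (S2), and $SX\simeq SY$ by Lemma~\ref{l:split}(2).

Conversely, suppose both spaces have dimension $n$ and dimension at infinity $m$, and $SX\simeq SY$. By Lemma~\ref{l:split}(2), $c(X)=c(Y)$ and $\Sigma X^\circ\simeq\Sigma Y^\circ$. By (S2) the cell groups $\bF X^\circ$ and $\bF Y^\circ$ are weakly equivalent. Apply Proposition~\ref{pr:stable}, with $0$ in place of $m$ if $m=-1$. It gives $(n,m)$-admissible families $\B$ and $\B'$ such that
\[ \bF\bigl(X^\circ\vee\textstyle\bigvee\B\bigr)\cong\bF\bigl(Y^\circ\vee\textstyle\bigvee\B'\bigr). \]
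Taking realizations, Lemma~\ref{l:realize} yields $C_*(X^\circ)\times C_*(\B)\cong C_*(Y^\circ)\times C_*(\B')$. Let $\Pi$ be the functor $G\mapsto G^{c(X)}$. Using Lemmas~\ref{l:absorb} and~\ref{l:split}(1) we compute:
\begin{align*}
C(X) &\cong C(X)\times C_*(\E_Y)\times C_*(\B)\\
&\cong \Pi\times C_*(\E_X)\times C_*(\E_Y)\times C_*(X^\circ)\times C_*(\B)\\
&\cong \Pi\times C_*(\E_X)\times C_*(\E_Y)\times C_*(Y^\circ)\times C_*(\B')\\
&\cong C(Y)\times C_*(\E_X)\times C_*(\B')\ \cong\ C(Y).
\end{align*}

\smallskip

For (2): Restrict all functors to Abelian groups, and repeat the argument with $\bA$ in place of $\bF$, (S3) in place of (S2), and Lemma~\ref{l:split}(3) in place of Lemma~\ref{l:split}(2).
\end{proof}

\subsection{Absolute Neighborhood Retracts}

In the presence of the Hilbert cube, $Q=I^\omega$, no triangulation is needed. The reason is a decomposition argument in the style of Pe{\l}czy\'nski.

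\begin{lem}\label{l:cube}
If $X$ is a compact metrizable ANR containing a copy of $Q$, then $X$ and $X\times Q$ are $M$-equivalent.
\end{lem}
\begin{proof}
We first show that $C_*(Q)\cong C_*(Q)\times C_*(Z)$ for every compact metrizable absolute retract $Z$. Give $Q$ the base point $0$, and let $W\subseteq Q^\omega$ consist of the points with at most one non-zero coordinate. Then $W$ is a retract of $Q^\omega$. To see this put $t_i=2^{-i}\sum_l2^{-l}x_i(l)$, and multiply each non-zero coordinate $x_i$ by $\max(0,1-\sup_{j\ne i}t_j/t_i)$. As $Q^\omega$ is a Hilbert cube, $C_*(W)$ is a factor of $C_*(Q)$, by Lemma~\ref{l:retract}. So it suffices to show that $C_*(W)$ absorbs $C_*(Z)$.

Let $c_0(G)=C_*(\omega+1,G)$ be the group of sequences converging to $1$. Embed $Z$ in $Q$. Then, naturally in $G$,
\[ C_*(W,G)\cong C_*(Q,c_0(G))\cong C_*(Z,c_0(G))\times C_*(Q/Z,c_0(G)). \]
Since $c_0(G)\cong G\times c_0(G)$, the first factor absorbs $C_*(Z,G)$, as needed.

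Now $Q$ is a retract of $X$, so $C_*(Q)$ is a factor of $C(X)$. Hence $C(X)\cong C(X)\times C_*(Z)$. Take $Z=(X\times Q)/(X\times\{0\})$. This is contractible, and is an ANR by the adjunction theorem \cite{Hu}, so it is an absolute retract. By Lemma~\ref{l:retract}, $C(X\times Q)\cong C(X)\times C_*(Z)\cong C(X)$.
\end{proof}

\begin{thm}\label{th:anr}
Let $X$ and $Y$ be compact metrizable ANRs, each containing a copy of $Q$. They are $M$-equivalent if and only if $SX\simeq SY$. They are $A$-equivalent if and only if $H_*(X)\cong H_*(Y)$.
\end{thm}
\begin{proof}
By the theorems of Edwards and Chapman \cite{Ch}, $X\times Q$ and $Y\times Q$ are homeomorphic to $P\times Q$ and $P'\times Q$, for some compact polyhedra $P$ and $P'$. Multiplying by finite dimensional cubes, we can suppose $\dim P=\dim P'$. By Lemma~\ref{l:cube} we may replace $X$ and $Y$ by $P\times Q$ and $P'\times Q$.

If $SP\simeq SP'$ then $C(P)\cong C(P')$ by Theorem~\ref{th:main}. Evaluating at the groups $C(Q,G)$ gives $C(P\times Q)\cong C(P'\times Q)$.

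Conversely, a homotopy $Z\times I\to Z$ extends to a continuous homomorphism $F(Z)\to C(I,F(Z))$. So $F(P\times Q)\to F(P)$ is a homotopy equivalence, and likewise for $P'$. Thus if $F(P\times Q)$ and $F(P'\times Q)$ are isomorphic, then $\bF(P_+)$ and $\bF(P'_+)$ are weakly equivalent. As before, $SP\simeq SP'$. The Abelian case is the same.
\end{proof}

\section{Applications}

\subsection{When $A$-Equivalence Implies $M$-Equivalence}

\begin{ex}\label{ex:rp}
The compact polyhedra $\RP^3$ and $\RP^2\vee S^3$ are $A$-equivalent but not $M$-equivalent.
\end{ex}
\begin{proof}
They have the same dimension and homology, so they are $A$-equivalent by Theorem~\ref{th:main}. By Lemma~\ref{l:htpy} the following property of $X$ is preserved by $M$-equivalence: some essential map $X\to SO(3)$ becomes inessential in $SU(3)$.

The wedge has this property. Map $\RP^2$ into $SO(3)=\RP^3$ by inclusion, and $S^3$ to the identity. This is non-trivial on $\pi_1$, while $SU(3)$ is $2$-connected.

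Now let $f:\RP^3\to SO(3)$ be essential. If $f$ is non-trivial on $\pi_1$ then it is an isomorphism on mod~$2$ cohomology, so has odd degree. Otherwise it lifts to an essential map into $S^3$, which has non-zero degree by Hopf's theorem. Either way $f$ is non-zero on $H_3(-;\mathbb Q)$. The inclusion of $SO(3)$ in $SU(3)$ is injective on this group. So $f$ remains essential.
\end{proof}

The dimension in this example is the least possible.

\begin{cor}
For polyhedra of dimension at most $2$, $A$-equivalence and $M$-equivalence coincide.
\end{cor}
\begin{proof}
Suppose $X$ and $Y$ are $A$-equivalent. Apart from the base point, $\Sigma X^\circ$ and $\Sigma Y^\circ$ have cells only in dimensions $2$ and $3$. So every chain map between their cellular complexes is induced by a continuous map. These complexes are free and have the same homology, so are chain equivalent. Whitehead's theorem gives $\Sigma X^\circ\simeq\Sigma Y^\circ$. Now apply Lemma~\ref{l:split} and Theorem~\ref{th:main}.
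\end{proof}

Next we record some consequences for manifolds, by which we mean connected, triangulable manifolds without boundary.

\begin{cor} \

(1) A closed $n$-manifold with the homology of $S^n$ is $M$-equivalent to $S^n$. An acyclic non-compact $n$-manifold is $M$-equivalent to $\mathbb R^n$.

(2) Two closed, simply connected, smooth $4$-manifolds are $A$-equivalent if and only if their intersection forms have the same rank. They are $M$-equivalent if and only if the forms have the same rank and parity.
\end{cor}
\begin{proof}
In (1) the suspension is simply connected, so by its homology it is equivalent to $S^{n+1}$, or to a point. A non-compact $n$-manifold has dimension $n$ at infinity.

In (2) let the rank be $r$. The suspension is a wedge of $r$ copies of $S^3$ with a $5$-cell attached along an element of $(\Z/2)^r$. This element is the diagonal of the form mod~$2$, and $Sq^2$ detects whether it vanishes. All non-zero elements are equivalent under $GL_r(\Z)$. So the suspension determines, and is determined by, rank and parity.
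\end{proof}

For instance $S^2\times S^2$ and $\CP^2\#\CP^2$ are $A$-equivalent but not $M$-equivalent.

\subsection{Diversity Within a Tukey Type}

Let $\K(X)$ be the compact subsets of $X$, ordered by inclusion. Following \cite{FG}, write $(X,\K(X))\ge_T(Y,\K(Y))$ if some map from $\K(X)$ to $\K(Y)$ takes compact covers to compact covers, and $=_T$ if this holds in both directions.

\begin{thm}
Let $M$ be a non-compact separable metrizable space. There are $\mathfrak c$ separable metrizable spaces $Y$, each with $(Y,\K(Y))=_T(M,\K(M))$, which are pairwise $A$-equivalent and pairwise not $M$-equivalent. No larger family of separable metrizable spaces has these properties.
\end{thm}
\begin{proof}
Let $M_0$ be a zero-dimensional separable metrizable space with a perfect map onto $M$. Images and preimages under this map show $(M_0,\K(M_0))=_T(M,\K(M))$.

For $S\subseteq\{2,3,\dots\}$ let $X_S$ be the topological sum over $n\ge2$ of $\Sigma^{n-2}\CP^2$, if $n\in S$, and of $S^n\vee S^{n+2}$, if $n\notin S$. Put $Y_S=M_0\oplus X_S$. Since $M_0$ is not compact, $(M_0,\K(M_0))\ge_T\omega$ (see \cite[Section~2]{FG}), while $X_S$ is $\sigma$-compact. Hence $Y_S$ has the same Tukey type as $M_0$. The polyhedra $X_S$ are infinite dimensional and have the same homology. So they are $A$-equivalent by Theorem~\ref{th:main}, and then so are the $Y_S$.

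It remains to recover $S$ from $F(Y_S)$. Fix $n\ge2$. Represent $Sq^2$ by a map $K(\Z/2,n+1)\to K(\Z/2,n+3)$ of countable simplicial sets with one vertex. Apply Kan's loop group functor \cite{Kan1} and realize. We obtain a continuous homomorphism $\theta:G\to G'$ of topological groups which, on homotopy classes of maps from a polyhedron, induces $Sq^2:H^n(-;\Z/2)\to H^{n+2}(-;\Z/2)$.

Every map from $M_0$ to the connected CW complex $G'$ is homotopic to a locally constant map, and so is inessential. Therefore $\theta\circ f$ is essential for some $f:Y_S\to G$ exactly when $Sq^2$ is non-zero on $H^n(X_S;\Z/2)$, that is, when $n\in S$. By Lemma~\ref{l:htpy} this property is preserved by $M$-equivalence.

For the last claim, let $Y$ be separable metrizable. Every space $A$-equivalent to $Y$ embeds as a closed set in $A(Y)$. This group has a countable network, and so at most $\mathfrak c$ closed subsets.
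\end{proof}

All our examples depend on homotopy, which is unavailable in dimension zero.

\begin{qu} \

(i) Are $A$-equivalent zero-dimensional separable metrizable spaces $M$-equivalent?

(ii) Does Theorem~\ref{th:main} extend to the $n$-dimensional compact metrizable ANRs which contain an $n$-ball?
\end{qu}

\end{document}
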